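# The sharp comparison of Haar PX-DA with proper working priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hobert and Marchev proved that the Haar PX-DA algorithm is at least as good as every PX-DA algorithm with a proper working prior. We replace their inequality by the best possible one. For every Lie group $G$ with finitely many components, the infimum of the asymptotic variance over proper priors is a minimum over probability measures on a compact homogeneous space. No ergodicity or compactness assumption on the chains is needed. For a general locally compact group, we show that the Hobert–Marchev variance bound is sharp in all models if and only if $G$ is amenable. For every non-amenable group, including $GL(p,\mathbb R)$ with $p\ge2$, there is a model in which Haar PX-DA has arbitrarily small norm, while one bounded function has infinite asymptotic variance under every proper prior.

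## 1. Known results

Let $P$, $P_r$ and $P_*$ be the operators of data augmentation (DA), of PX-DA with a proper working prior $r$ on a group $G$, and of Haar PX-DA. The last two algorithms are due to Liu and Wu [12] and Meng and van Dyk [13]. Write $v(h,T)$ for the asymptotic variance of $h$ under $T$. Extending a norm inequality in [12], Hobert and Marchev [5, Theorem 4] proved for Harris ergodic chains that
$$v(h,P_*)\le v(h,P_r),\qquad \|P_*\|\le\|P_r\|\qquad\text{for all }h,r.\tag{1}$$

Later work refined the comparison of a DA chain with a "sandwich" variant, which inserts a middle step $R$.

- The norm of the sandwich operator is at most $\|R\|\,\|P\|$ (Yu and Meng [18]; Hobert and Román [6]).
- The eigenvalues are ordered term by term. See Hobert, Roy and Robert [7] for finite augmentation spaces, Khare and Hobert [9] for trace-class chains, and Roy [15] for further extensions.
- For a nontrivial Haar step and a trace-class chain, at least one eigenvalue decreases strictly [9, Theorem 2].

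See [16] for a survey and [3] for recent results on finite groups. Since $P_*$ is a sandwich variant of $P_r$ [5], these results refine (1) for a fixed $r$. To my knowledge, no earlier result gives a strict improvement uniform over all proper priors, or determines the infimum over $r$ in general. Haar PX-DA is usually described as the limiting case of increasingly diffuse priors [5, §1.3; 9, §4], which suggests that no uniform improvement exists. We show that this is correct exactly for amenable groups.

The role of amenability is suggested by the Hunt–Stein theorem and by Stone's theorem [17] on approximating invariant posteriors; see [2]. The use of the triangular subgroup of $GL(p)$ goes back to James and Stein [8]. Lemmas 1 and 2 adapt classical averaging arguments associated with Reiter and Glicksberg [14].

## 2. Setting and new results

Let $G$ be a locally compact second countable group. It is *amenable* if $L^\infty(G)$ has an invariant mean. Compact and solvable groups are amenable, while $GL(p,\mathbb R)$ is not for $p\ge2$ [4].

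A *model* is a random pair $(X,Y)$ in standard Borel spaces $\mathsf X,\mathsf Y$, together with a Borel action of $G$ on $\mathsf Y$. We assume only that the law $\pi_Y$ of $Y$ has a density with respect to a $\sigma$-finite measure whose null sets are preserved by $G$. This holds in [5], by equation (8) there.

Operators act on $L^2_0(\pi_X)$, the mean-zero square-integrable functions. For a $\sigma$-field $\mathcal F$, define the DA operator
$$(T[\mathcal F]u)(X)=E\big[E[u(X)\mid\mathcal F]\,\big|\,X\big].$$
Then $0\le T[\mathcal F]\le I$, and for $\mathcal F'\subset\mathcal F$,
$$\langle (T[\mathcal F]-T[\mathcal F'])u,u\rangle=\big\|E[u(X)\mid\mathcal F]-E[u(X)\mid\mathcal F']\big\|_2^2.\tag{2}$$

For a probability measure $r$ on $G$, put $Z_r=g^{-1}Y$, where $g\sim r$ is independent of $(X,Y)$. For a subgroup $H$, let $\mathcal I_H$ be the $\sigma$-field of $H$-invariant Borel subsets of $\mathsf Y$. Put $\mathcal F_*=Y^{-1}\mathcal I_G$ and
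$$P=T[\sigma(Y)],\qquad P_r=T[\sigma(Z_r)],\qquad P_*=T[\mathcal F_*].$$

These are the operators of [5] whenever those are defined. For $P_r$ this is [5, Proposition 5], whose $\tilde f$ is the density of $(X,Z_r)$. For $P_*$, the Haar step in the notation of [5] is
$$Qw(y)=\frac{\int w(gy)f_Y(gy)j(g,y)\,\nu_l(dg)}{\int f_Y(gy)j(g,y)\,\nu_l(dg)}.$$
It is an orthogonal projection [5, Propositions 3 and 4] and fixes invariant functions. Replacing $y$ by $ay$ multiplies both integrals by $\Delta(a)^{-1}j(a,y)^{-1}$, so $Qw$ is invariant. Hence $Q$ is conditional expectation given $\mathcal I_G$, as observed in [9, Lemma 2].

### Performance measures

For $0\le T\le I$, let $|h|_T\in[0,\infty]$ be the least $c$ such that $|\langle h,w\rangle|\le c\,\langle(I-T)w,w\rangle^{1/2}$ for all $w$, with $|h|_T=\infty$ if no finite $c$ works. It satisfies the triangle inequality, and $|h|_T\ge\|h\|$. If $\mu_h$ is the spectral measure of $h$, then
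$$|h|_T^2=\int\frac{\mu_h(d\lambda)}{1-\lambda}=\sup_w\{2\langle h,w\rangle-\langle(I-T)w,w\rangle\}.\tag{3}$$
For the stationary chain $(X_i)$ with operator $T$,
$$v(h,T):=\lim_n \frac1n\operatorname{Var}\sum_{i=1}^nh(X_i)=2|h|_T^2-\|h\|^2.$$
When this is finite and the chain is ergodic, it is the variance in the central limit theorem [10].

For $k\le\dim L^2_0(\pi_X)$, the min–max values are
$$\lambda_k(T)=\inf_{\dim F=k-1}\ \sup_{u\perp F,\ \|u\|=1}\langle Tu,u\rangle=\sup_{\dim S=k}\ \min_{u\in S,\ \|u\|=1}\langle Tu,u\rangle.$$
Thus $\lambda_1(T)=\|T\|$, and the $\lambda_k(T)$ are the ordered eigenvalues when $T$ is compact. We always have $\lambda_k(T)\ge\|T\|_{\rm ess}$, the distance from $T$ to the compact operators.

### The intermediate algorithms

Fix a closed amenable subgroup $H\subset G$. Let $\bar r$ be the image of $r$ in $G/H$, and define
$$\mathcal F_r=Z_r^{-1}\mathcal I_H,\qquad B_{\bar r}=T[\mathcal F_r].$$
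This is Haar PX-DA for the subgroup $H$, applied to the pair $(X,Z_r)$.

To see that it depends only on $\bar r$, write
$$\langle B_{\bar r}u,u\rangle=\sup_\phi\int L_{u,\phi}\,dr,\qquad L_{u,\phi}(g)=E\big[2u(X)\phi(g^{-1}Y)-\phi(g^{-1}Y)^2\big].\tag{4}$$
Here $\phi$ ranges over bounded $H$-invariant Borel functions, so $L_{u,\phi}(g)$ depends only on $gH$. Every probability measure $\nu$ on $G/H$ equals some $\bar r$, because $G\to G/H$ has a Borel section.

**Theorem 1 (sharp comparison).** *In every model the following hold.*

*(a) $P_*\le B_{\bar r}\le P_r\le P$ for every $r$.*

*(b) For every $\nu$ and $h$,*
$$\inf_{r:\,\bar r=\nu}v(h,P_r)=v(h,B_\nu).$$

*(c) For every $\nu$ and $k$,*
$$\inf_{r:\,\bar r=\nu}\lambda_k(P_r)=\max\Big\{\lambda_k(B_\nu),\ \inf_{r:\,\bar r=\nu}\|P_r\|_{\rm ess}\Big\}.$$

*(d) If $G/H$ is compact, then for every $h$,*
$$v(h,P_*)\ \le\ \min_\nu v(h,B_\nu)\ =\ \inf_r v(h,P_r).$$
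*If also $P$ is compact, then $\lambda_k(P_*)\le\min_\nu\lambda_k(B_\nu)=\inf_r\lambda_k(P_r)$ for every $k$.*

Part (a) contains (1). With $X=Y$ it also gives the ordering $Q\succeq_1Q_r$ of the middle steps, which was left open in [5, §5]. The substance of the theorem lies in the equalities.

Part (d) applies to every Lie group with finitely many components. Indeed, divide the identity component by its radical and then by the centre of the quotient. The result has an Iwasawa decomposition $KAN$ with $K$ compact [11]. The preimage $H$ of $AN$ is closed, solvable and cocompact. For $GL(p,\mathbb R)$ one can take $H$ to be the lower triangular group, and $G/H$ is then the flag manifold.

The next theorem determines when (1) can be improved.

**Theorem 2 (classification of groups).** *Let $\varepsilon\in(0,1)$.*

*(a) If $G$ is amenable, then $\inf_rv(h,P_r)=v(h,P_*)$ for every model and every $h$. If also $P$ is compact, then $\inf_r\lambda_k(P_r)=\lambda_k(P_*)$ for every $k$.*

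*(b) If $G$ is not amenable, both conclusions fail:*

- *(i) There is a model with $|\mathsf X|=2$ in which $P_*=0$ and $\|P_r\|\ge1-\varepsilon$ for all $r$.*
- *(ii) There are a model and a bounded $h$ such that $\|P_*\|\le\varepsilon$ and $v(h,P_r)=\infty$ for all $r$.*

*(c) The equality $\inf_r\|P_r\|=\|P_*\|$ holds in every model if and only if $G$ is compact. For noncompact $G$, there is a model with $\|P_*\|\le\varepsilon$ and $\|P_r\|=1$ for all $r$.*

*The models in (b) and (c) satisfy all hypotheses of [5, Theorem 4], for every $r$.*

Uniform improvement is not confined to specially constructed models. Put
$$\delta(u)=\inf_r\langle(P_r-P_*)u,u\rangle.$$

**Theorem 3 (a given model).**

*(a) If $h=(I-P_*)u$, then*
$$v(h,P_r)\ge v(h,P_*)+2\delta(u)\qquad\text{for all }r.$$
*If $G/H$ is compact, then $\inf_rv(h,P_r)=v(h,P_*)$ if and only if $E[u(X)\mid\mathcal F_r]=E[u(X)\mid\mathcal F_*]$ for some $r$.*

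*(b) Suppose $\mathsf Y=G\times\mathsf W$, with $G$ acting by left multiplication on the first factor. Suppose $\pi_Y$ is equivalent to the product of Haar measure and a probability measure $\omega$. Suppose also that $E[w(Y)\mid X]=0$ implies $w=0$ in $L^2(\pi_Y)$. Then $\inf_rv(h,P_r)=v(h,P_*)$ for all $h$ if and only if $G$ is amenable.*

Finally, the sharp bound can be computed in a Gaussian model.

**Theorem 4.** *Let $X,Y$ be $p\times p$ matrices, $p\ge2$, whose pairs $(X_{ij},Y_{ij})$ are independent standard bivariate normal with correlation $\rho\in(0,1)$. Let $GL(p,\mathbb R)$ act on invertible matrices $Y$ by left multiplication. Then $P_*=0$, whereas*
$$\|P_r\|\ge\frac{p+1}{3(p+2)}\,\rho^4\qquad\text{for every }r.$$
*For $p=2$,*
$$\inf_r\|P_r\|=1-C+2\log C,\qquad C=\frac2{1+\sqrt{1-\rho^4}}.$$

## 3. Proof of Theorem 1

### Part (a)

Since $\mathcal F_*=Z_r^{-1}\mathcal I_G$, we have
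$$\mathcal F_*\subset\mathcal F_r\subset\sigma(Z_r)\subset\sigma(Y,g).$$
Independence gives $T[\sigma(Y,g)]=P$. Now apply (2). This also proves the inequalities "$\ge$" in (b) and (c).

### An approximation lemma

For a signed measure $\sigma$, write $\|\sigma\|_1$ for the total mass of $|\sigma|$.

**Lemma 1.** *If $\bar r=\nu$, there are priors $r_n$ with $\bar r_n=\nu$ such that $B_\nu\le P_{r_n}\le P_r$ and $P_{r_n}\to B_\nu$ strongly.*

*Proof.* By Reiter's property for amenable groups [4, 14], there are probability measures $s_n$ on $H$ with $\|s_n*\delta_b-s_n\|_1\to0$ for every $b\in H$.

Let $a_n\sim s_n$ be independent of $(X,Y,g)$, and let $r_n$ be the law of $ga_n^{-1}$. Then $\bar r_n=\nu$. Writing $Z=Z_r$, we may take $Z_{r_n}=a_nZ$. The inclusions
$$\mathcal F_r\subset\sigma(a_nZ)\subset\sigma(Z,a_n)$$
give the operator inequalities.

Let $u$ be bounded and put $F=u(X)-E[u(X)\mid\mathcal F_r]$. Write $E[F\mid a_nZ]=\phi_n(a_nZ)$, with $\phi_n$ Borel and $|\phi_n|\le\|F\|_\infty$ everywhere. Put $\psi_n(z)=\int\phi_n(az)\,s_n(da)$. By (2),
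$$\langle(P_{r_n}-B_\nu)u,u\rangle=E[F\phi_n(a_nZ)]=E[F\psi_n(Z)].$$
Moreover, for each $b\in H$,
$$\sup_z|\psi_n(bz)-\psi_n(z)|\le\|F\|_\infty\|s_n*\delta_b-s_n\|_1\to0.\tag{5}$$

Suppose $E[F\psi_n(Z)]\ge c>0$ along a subsequence. By weak compactness and Mazur's lemma, there are convex combinations $\tilde\psi_j$ of terms of this subsequence, with indices at least $j$, such that $\tilde\psi_j(Z)$ converges in $L^2$ and almost surely. By (5), the bounded Borel function $\psi=\limsup_j\tilde\psi_j$ is $H$-invariant at every point. Hence $E[F\psi(Z)]=0$. But the convergence gives $E[F\psi(Z)]\ge c$, a contradiction.

So $\langle(P_{r_n}-B_\nu)u,u\rangle\to0$ for bounded $u$, and by density for all $u$. As $0\le P_{r_n}-B_\nu\le I$, the convergence is strong. ∎

### Part (b)

Without a spectral gap, strong convergence need not give convergence of asymptotic variances. We instead construct a mixture of the $r_n$ adapted to $h$.

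Put $D=I-B_\nu$, $D_n=I-P_{r_n}$ and $|\cdot|=|\cdot|_{B_\nu}$. Then $0\le D_n\le D$. We may assume $|h|<\infty$.

**Claim.** *If $|f|<\infty$ and $\eta>0$, there are $u$ and $n$ with $\langle D_nu,u\rangle\le|f|^2$ and $|f-D_nu|\le\eta$.*

Let $\mu$ be the spectral measure of $f$ for $D$. Then $\int s^{-1}\mu(ds)=|f|^2$, and in particular $\mu(\{0\})=0$. Put $u=D^{-1}1_{[t,1]}(D)f$ for $t>0$. For all $n$ we have $\langle D_nu,u\rangle\le\langle Du,u\rangle\le|f|^2$. For small $t$,
$$|f-Du|^2=\int_{(0,t)}s^{-1}\mu(ds)\le\eta^2/4.$$
Since $0\le D-D_n\le D$, Cauchy–Schwarz gives, for every $w$,
$$\langle(D-D_n)u,w\rangle^2\le\langle(D-D_n)u,u\rangle\,\langle Dw,w\rangle.$$
Thus $|(D-D_n)u|^2\le\langle(D-D_n)u,u\rangle\to0$. The claim follows from the triangle inequality.

We now iterate, as in the proof of the open mapping theorem. Fix $\eta>0$. Put $c_0=|h|+\eta$ and $c_j=2^{-j}\eta$ for $j\ge1$. Starting from $h_0=h$, choose $u_j,n_j$ successively so that
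$$\langle D_{n_j}u_j,u_j\rangle\le c_j^2,\qquad h_{j+1}:=h_j-D_{n_j}u_j,\qquad|h_{j+1}|\le c_{j+1}.$$
Since $\|h_j\|\le|h_j|\to0$, we have $h=\sum_jD_{n_j}u_j$. Set
$$S=\sum_jc_j=|h|+2\eta,\qquad r'=\sum_j\frac{c_j}{S}\,r_{n_j}.$$
Then $r'$ is a proper prior with image $\nu$.

For every prior $r$,
$$\langle(I-P_r)w,w\rangle=\inf_\phi\int E\big[(w(X)-\phi(g^{-1}Y))^2\big]\,r(dg),$$
where $\phi$ ranges over bounded Borel functions. This is an infimum of linear functions of $r$, so
$$\langle(I-P_{r'})w,w\rangle\ge\sum_j\frac{c_j}S\langle D_{n_j}w,w\rangle.$$
Two applications of Cauchy–Schwarz now give
$$|\langle h,w\rangle|\le\sum_jc_j\langle D_{n_j}w,w\rangle^{1/2}\le S\,\langle(I-P_{r'})w,w\rangle^{1/2}.$$
Hence $|h|_{P_{r'}}\le|h|+2\eta$. Letting $\eta\downarrow0$ proves (b).

### Part (c)

Fix $r$ with $\bar r=\nu$, and take $r_n$ from Lemma 1. Fix a subspace $F$ of dimension $k-1$. Let $b$ be the supremum of $\langle B_\nu u,u\rangle$ over unit vectors $u\perp F$.

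Choose unit vectors $u_n\perp F$ with $\langle P_{r_n}u_n,u_n\rangle\ge\lambda_k(P_{r_n})-1/n$. Along a subsequence, $u_n$ converges weakly to some $u\perp F$. Then $w_n=u_n-u$ tends weakly to zero and $\|w_n\|^2\to1-\|u\|^2$. Since $P_{r_n}\le P_r$,
$$\langle P_{r_n}u_n,u_n\rangle\le\langle P_{r_n}u,u\rangle+2\langle P_{r_n}u,w_n\rangle+\langle P_rw_n,w_n\rangle.$$
The middle term tends to zero by strong convergence. Compact operators send $w_n$ to zero in norm. Therefore
$$\inf_n\lambda_k(P_{r_n})\le b\|u\|^2+\|P_r\|_{\rm ess}(1-\|u\|^2)\le\max\{b,\|P_r\|_{\rm ess}\}.$$
Taking the infimum over $F$ and $r$ proves (c).

### Part (d)

If $P$ is compact, then so is each $P_r$, because $0\le P_r\le P$. By (a)–(c), it remains only to show that the minima are attained.

Let $\mu$ be the quasi-invariant measure dominating $\pi_Y$. The associated unitary representation of $G$ on $L^2(\mu)$ is strongly continuous [1, §A.6]. Applying this to square roots of densities shows that translates of any finite signed measure $\sigma\ll\mu$ depend continuously on $g$ in $\|\cdot\|_1$.

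Take $\sigma=\pi_Y$ and $\sigma(dy)=E[u(X)\mid Y=y]\,\pi_Y(dy)$. It follows that each $L_{u,\phi}$ in (4) is bounded and continuous on $G/H$. Hence $\nu\mapsto\langle B_\nu u,u\rangle$ is lower semicontinuous for weak convergence. By (3), so is $\nu\mapsto v(h,B_\nu)$.

For a finite-dimensional subspace, the minimum of $\langle B_\nu u,u\rangle$ over its unit sphere is a limit, uniform in $\nu$, of minima over finite sets. It is therefore lower semicontinuous, and so is $\lambda_k(B_\nu)$. The probability measures on the compact space $G/H$ form a compact set, so all the minima exist. ∎

## 4. Proof of Theorem 2

For (a), take $H=G$ in Theorem 1. There is only one $\nu$, and $B_\nu=P_*$.

If $G$ is compact, take $H=G$ and let every $s_n$ in Lemma 1 be normalized Haar measure. The sequence $P_{r_n}$ is then constant, so it equals $P_*$. This proves the "if" part of (c).

It remains to construct the examples. Let $\check r$ be the law of $g^{-1}$ when $g\sim r$. For probability measures $\alpha,\beta$ on $G$, define the overlap
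$$o(r;\alpha,\beta)=1-\tfrac12\|\check r*(\alpha-\beta)\|_1.$$

**Lemma 2.** *If $G$ is not amenable and $\eta\in(0,1)$, there are $\alpha,\beta$ with bounded, strictly positive left Haar densities such that $o(r;\alpha,\beta)\le\eta$ for all $r$.*

*Proof.* It suffices to find absolutely continuous $\alpha,\beta$ for each $\eta$. Indeed, bounded positive densities are dense among probability densities, and the overlap is Lipschitz in $(\alpha,\beta)$ uniformly in $r$.

Suppose no such pair exists for some $\eta$. Let $\sigma$ be an absolutely continuous finite signed measure with $\sigma(G)=0$. Normalizing its positive and negative parts, we find a probability measure $s$ with $\|s*\sigma\|_1\le(1-\eta)\|\sigma\|_1$. The measure $s*\sigma$ is again absolutely continuous with mass zero. Iterating gives $\inf_s\|s*\sigma\|_1=0$.

Convolution by a probability measure is a contraction. So, by treating them in turn, we can make finitely many such measures small with a single $s$.

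Fix an absolutely continuous probability measure $\gamma$, and apply this to $\gamma*\delta_b-\gamma$ for $b$ in a finite set. We obtain a net of absolutely continuous probability measures $m_i=s_i*\gamma$ with $\|m_i*\delta_b-m_i\|_1\to0$ for every $b\in G$. A weak-star cluster point is a right-invariant mean on $L^\infty(G)$, contradicting non-amenability. ∎

### A two-point model

Let $J$ be Bernoulli with parameter $q$. Let $\Gamma$ have law $\alpha$ if $J=0$ and law $\beta$ if $J=1$. Guess $J$ from $g^{-1}\Gamma$ by comparing the densities of $\check r*\alpha$ and $\check r*\beta$. The error probability is at most the integral of their minimum, which is the overlap. Since conditional expectation minimizes squared error,
$$E\operatorname{Var}(J\mid g^{-1}\Gamma)\le o(r;\alpha,\beta).\tag{6}$$

For (b)(i), take $q=1/2$, $X=J$ and $Y=\Gamma$, and use Lemma 2 with $\eta=\varepsilon/4$. Left multiplication is transitive, so $P_*=0$. By (6),
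$$1-\|P_r\|=4E\operatorname{Var}(J\mid Z_r)\le\varepsilon.$$

### A birth-and-death model

Put $q=\varepsilon/4$. Let $K$ be independent of $J$, with
$$\Pr(K=k)=p_k=(1-q^2)q^{2k},\qquad k\ge0.$$
Given $(K,J)$, let $\Gamma$ have law $\alpha_K$ if $J=0$ and $\beta_K$ if $J=1$. These measures will have bounded positive densities and are chosen below. Set
$$X=K+J,\qquad Y=(\Gamma,K),$$
with $G$ acting on $\Gamma$ by left multiplication. Then $\mathcal F_*=\sigma(K)$.

We first bound $\|P_*\|$. On the whole of $L^2(\pi_X)$, the Haar operator $1\oplus P_*$ is unitarily equivalent to $MM^{\mathsf T}$, where
$$M_{xk}=\frac{\Pr(X=x,K=k)}{\sqrt{\Pr(X=x)\,p_k}}.$$
The matrix $M$ is bidiagonal, and
$$M_{k+1,k}^2\le\Pr(X=k+1\mid K=k)=q\quad(k\ge0),$$
$$M_{kk}^2\le\Pr(K=k\mid X=k)\le\frac{p_k}{qp_{k-1}}=q\quad(k\ge1).$$
Deleting row $0$ therefore leaves a matrix of norm at most $2\sqrt q$. By the min–max principle,
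$$\|P_*\|=\lambda_2(MM^{\mathsf T})\le4q=\varepsilon.$$

Next, $Z_r=(g^{-1}\Gamma,K)$. Applying (6) conditionally on $K$ gives
$$\langle(I-P_r)u,u\rangle\le\sum_kp_k\,o(r;\alpha_k,\beta_k)\,\big(u(k+1)-u(k)\big)^2.\tag{7}$$
Let $u_k(x)=1\{x>k\}-\Pr(X>k)$ and $c=q\Pr(X=0)>0$. Since $\Pr(X>k)\ge qp_k$,
$$\|u_k\|^2\ge\langle u_0,u_k\rangle=\Pr(X=0)\Pr(X>k)\ge cp_k.\tag{8}$$

*Proof of (b)(ii).* By Lemma 2, choose $\alpha_k,\beta_k$ with overlap at most $p_k$ for all $r$. Put $h=u_0$ and $w_N=\sum_{k<N}u_k/p_k$. By (7) and (8),
$$\langle(I-P_r)w_N,w_N\rangle\le N,\qquad\langle h,w_N\rangle\ge cN.$$
Thus $|h|_{P_r}^2\ge c^2N$ for every $N$, and $v(h,P_r)=\infty$ for every $r$.

*Proof of (c) for noncompact $G$.* Fix $\alpha$ with a bounded positive density. Take $\alpha_k=\alpha$ and $\beta_k=\alpha*\delta_{b_k}$, where $b_k$ eventually leaves every compact set.

Given $r$ and $\eta>0$, choose a compact set $A$ with $(\check r*\alpha)(A)>1-\eta$. For large $k$, the sets $A$ and $Ab_k$ are disjoint, so $o(r;\alpha_k,\beta_k)\le2\eta$. Testing (7) on $u_k$ and using (8),
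$$1-\|P_r\|\le o(r;\alpha_k,\beta_k)/c\longrightarrow0.$$

*The hypotheses of [5].* In these models the reference measure on $\mathsf Y$ is left Haar measure, times counting measure where appropriate, so $j=1$. The functions $m_r$ and $m$ of [5] are positive and finite everywhere. Positivity of the densities makes all the chains irreducible and aperiodic. They live on countable spaces and have a stationary distribution, so they are Harris ergodic. ∎

## 5. Proof of Theorem 3

**(a)** Whenever $h=(I-T)u$, formula (3) gives $|h|_T^2=\langle h,u\rangle$. This applies to $T=P_*$. Taking $w=u$ in (3) for $T=P_r$ gives
$$|h|_{P_r}^2\ge\langle h,u\rangle+\langle(P_r-P_*)u,u\rangle\ge|h|_{P_*}^2+\delta(u),$$
which is the stated inequality.

Now let $G/H$ be compact. By Theorem 1(a), Lemma 1 and the lower semicontinuity proved above,
$$\delta(u)=\min_\nu\langle(B_\nu-P_*)u,u\rangle.$$
By (2), this vanishes exactly when the two conditional expectations agree for some $r$.

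If $\delta(u)>0$, the variance inequality is uniformly strict. If $\delta(u)=0$, positivity of $B_\nu-P_*$ gives $B_\nu u=P_*u$ for a minimizing $\nu$. Then $h=(I-B_\nu)u$, so $v(h,B_\nu)=v(h,P_*)$. Theorem 1(b) gives equality of the infimum.

**(b)** The amenable case is Theorem 2(a). Suppose $G$ is not amenable, and take $\alpha,\beta$ from Lemma 2 with $\eta=1/2$. Let
$$w=\frac{d((\alpha-\beta)\otimes\omega)}{d\pi_Y}\in L^1(\pi_Y).$$
Invariant sets have the form $G\times A$, so $E[w(Y)\mid\mathcal F_*]=0$. On the other hand, for every $r$,
$$E\big|E[w(Y)\mid Z_r]\big|=\big\|(\check r*(\alpha-\beta))\otimes\omega\big\|_1\ge1.$$

The map $u\mapsto E[u(X)\mid Y]$ on $L^2(\pi_X)$ has injective adjoint. Its range is therefore dense in $L^2(\pi_Y)$, and hence in $L^1(\pi_Y)$. Choose $u$ with $E\big|E[u(X)\mid Y]-w(Y)\big|\le1/4$. Conditional expectation contracts $L^1$, so
$$E\big|E[u(X)\mid Z_r]-E[u(X)\mid\mathcal F_*]\big|\ge\tfrac12\qquad\text{for all }r.$$
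Centring $u$ does not change this difference. By (2), $\delta(u)\ge1/4$, and part (a) completes the proof. ∎

## 6. Proof of Theorem 4

The action is transitive, so $P_*=0$. We use throughout that $(OX,OY)$ has the law of $(X,Y)$ whenever $O$ is orthogonal and independent of $(X,Y)$.

### The bound for general $p$

Let $\Theta(y)$ be the matrix obtained by Gram–Schmidt orthonormalization of the rows of $y$. Write $g^{-1}=\ell O$, with $\ell$ lower triangular with positive diagonal and $O$ orthogonal. Then $\Theta(Z_r)=\Theta(OY)$.

Take $u(X)=(X^{\mathsf T}X)_{12}$. It satisfies
$$u(OX)=u(X),\qquad\|u\|^2=p,\qquad E[u(X)\mid Y]=\rho^2(Y^{\mathsf T}Y)_{12}.$$
Writing $\Theta=\Theta(Y)$, we obtain for every $r$
$$\langle P_ru,u\rangle\ge\rho^4\,\big\|E[(Y^{\mathsf T}Y)_{12}\mid\Theta]\big\|_2^2.$$

By the Bartlett decomposition, $Y=L\Theta$, where $\Theta$ is uniform on $O(p)$ and independent of the lower triangular matrix $L$. The entries of $L$ are independent, with $L_{jj}^2\sim\chi^2_{p-j+1}$ and $L_{ij}\sim N(0,1)$ for $i>j$. Thus $E[L^{\mathsf T}L]=pI+\operatorname{diag}(d_j)$, where $d_j=p+1-2j$. Consequently
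$$E[(Y^{\mathsf T}Y)_{12}\mid\Theta]=\sum_jd_j\Theta_{j1}\Theta_{j2}.$$

The variables $\Theta_{j1}\Theta_{j2}$ are exchangeable, sum to zero, and have second moment $1/(p(p+2))$. Also $\sum d_j=0$ and $\sum d_j^2=p(p^2-1)/3$. The last display therefore has second moment
$$\frac{\sum_jd_j^2}{(p-1)(p+2)}=\frac{p(p+1)}{3(p+2)}.$$
Dividing by $\|u\|^2=p$ gives the bound.

### The exact value for $p=2$

Let $H$ be the lower triangular group. By Mehler's formula $P$ is compact, so Theorem 1(d) gives $\inf_r\|P_r\|=\min_\nu\|B_\nu\|$.

The $H$-orbit of an invertible matrix is determined by the line spanned by its first row. So $\mathcal F_r=\sigma(\theta)$, where $\theta$ is the angle modulo $\pi$ of $z=Y^{\mathsf T}\xi$, and $\xi^{\mathsf T}$ is the normalized first row of $g^{-1}$.

*Step 1: the uniform measure.* Let $\nu_0$ correspond to uniform $\xi$, and put $U\phi=E[\phi(\theta)\mid X]$ for mean-zero $\phi$. Then $B_{\nu_0}=UU^*$, so it suffices to compute $\|U^*U\|$.

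Let $(Y',\xi')$ be a conditionally independent copy of $(Y,\xi)$ given $X$, with corresponding $z'$ and $\theta'$. The operator $U^*U$ is the transition from $\theta$ to $\theta'$. Given $\xi,\xi'$, the vectors $z,z'$ are jointly Gaussian and standard, with cross-covariance $tI$, where $t=\rho^2\,\xi\cdot\xi'$. By rotation invariance, the functions $e^{\pm2im\theta}$, $m\ge1$, diagonalize $U^*U$. The eigenvalues are
$$\kappa_m=E\,c_m(t),\qquad c_m(t)=E[e^{2im(\theta-\theta')}\mid t].$$

Put $x=|z|^2/2$, a standard exponential variable. The Laguerre functions
$$e^{2im\theta}x^mL^{(2m)}_{k-m}(x),\qquad k\ge m,$$
form an orthogonal basis for the functions of $z$ with angular frequency $2m$. The $k$th has squared norm $(k+m)!/(k-m)!$ and lies in the Hermite space of degree $2k$, on which Mehler's operator acts by $t^{2k}$.

Integrating the generating function
$$\sum_jL_j^{(2m)}(x)s^j=(1-s)^{-2m-1}e^{-xs/(1-s)}$$
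against $x^me^{-x}\,dx$ gives $m!\,(1-s)^{-m}$. Hence
$$\int_0^\infty x^mL_{k-m}^{(2m)}(x)e^{-x}\,dx=\frac{m\,(k-1)!}{(k-m)!}.$$
Expanding $e^{2im\theta}$ in this basis yields
$$c_m(t)=\sum_{k\ge m}a_{m,k}t^{2k},\qquad a_{m,k}=\frac{m^2\,((k-1)!)^2}{(k-m)!\,(k+m)!},$$
and $\sum_ka_{m,k}=1$ by Parseval's identity. With $a_{m+1,m}=0$, the ratio
$$\frac{a_{m+1,k}}{a_{m,k}}=\Big(\frac{m+1}m\Big)^2\frac{k-m}{k+m+1}$$
increases in $k\ge m$. The distribution $a_{m+1,\cdot}$ therefore stochastically dominates $a_{m,\cdot}$. So $c_{m+1}\le c_m$, and $\|B_{\nu_0}\|=\kappa_1$.

Now $a_{1,k}=1/k-1/(k+1)$ and $E\,t^{2k}=\binom{2k}k(\rho^4/4)^k$. The Catalan generating function and its logarithm give
$$\kappa_1=\sum_{k\ge1}\binom{2k}k\Big(\frac{\rho^4}4\Big)^k\Big(\frac1k-\frac1{k+1}\Big)=2\log C-(C-1).$$

*Step 2: no other $\nu$ does better.* The function $u=U(\cos2\theta)$ is a nonzero eigenfunction of $B_{\nu_0}$ with eigenvalue $\kappa_1$. Because $\xi$ is uniform in its definition, $u(OX)=u(X)$ for every orthogonal $O$.

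Now let $\xi$ have any law, and choose an orthogonal $O=O(\xi)$ with first row $\xi^{\mathsf T}$. Then
$$(u(X),Y^{\mathsf T}\xi)=(u(OX),(OY)^{\mathsf T}e_1),$$
whose law does not depend on that of $\xi$. Hence $\langle B_\nu u,u\rangle=\kappa_1\|u\|^2$ for every $\nu$, and $\min_\nu\|B_\nu\|=\kappa_1$. ∎
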